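\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\Cantor}{2^{\mathbb{N}}}
\newcommand{\Ram}{[\mathbb{N}]^{\mathbb{N}}}
\newcommand{\Seq}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sone}{\mathbf{\Sigma}^1_1}
\newcommand{\Stwo}{\mathbf{\Sigma}^1_2}
\newcommand{\Ptwo}{\mathbf{\Pi}^1_2}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title[A short proof of a complexity theorem]{A short proof of the complexity theorem for Borel chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
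\subjclass[2020]{Primary 03E15; Secondary 05C15}
\keywords{$\Stwo$-complete, Borel chromatic number, shift graph, antibasis}

\begin{abstract}
Todor\v{c}evi\'c and Vidny\'anszky proved that having finite Borel chromatic number is a $\Stwo$-complete property of closed subgraphs of the shift graph, and deduced that its failure has no simple basis. We give a short proof by a direct reduction. It uses the Galvin--Prikry theorem, Borel codes and the tree representation of analytic sets, and needs neither effective descriptive set theory nor constructibility.
\end{abstract}

\maketitle

\section{Introduction}

A graph on a Polish space is \emph{Borel} if its edge relation is a Borel set. Its \emph{Borel chromatic number} $\chi_B$ is the least number of colors in a proper Borel coloring. We write $\mathcal H\le_B\G$ if some Borel map sends edges of $\mathcal H$ to edges of $\G$; in that case $\chi_B(\mathcal H)\le\chi_B(\G)$.

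Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} found a single graph that is $\le_B$ exactly those Borel graphs whose Borel chromatic number is uncountable. At the countable level, the central example is the \emph{shift graph} $\G_S$. Its vertex set is the space $\Ram$ of infinite subsets of $\N$, and each $z$ is joined to $S(z)=z\setminus\{\min z\}$. The map $z\mapsto\min z$ is a coloring, and the Galvin--Prikry theorem rules out finite Borel colorings, so $\chi_B(\G_S)=\aleph_0$. Pequignot \cite{Peq} showed that $\G_S$ is not $\le_B$ all of its closed subgraphs of infinite Borel chromatic number. A weaker kind of basis was proposed in the following question.

\begin{question}[Kechris, Marks {\cite[Problem 4.23]{KM}}]\label{q:KM}
Do there exist Borel graphs $\G_0,\G_1,\dots$, with finite but unbounded Borel chromatic numbers, each of which is $\le_B$ every Borel graph of infinite Borel chromatic number?
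\end{question}

Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} answered this negatively by a complexity computation. To state their theorem, call a family $\mathcal A$ of Borel graphs \emph{$\Sone$-parametrizable} if there are Polish spaces $Z,Y$ and an analytic set $\Gamma\subseteq Z\times Y^2$ with two properties: each member of $\mathcal A$ is Borel isomorphic to some $(Y,\Gamma_p)$, and the set of $p\in Z$ for which $(Y,\Gamma_p)$ is Borel isomorphic to a member of $\mathcal A$ is analytic. A $\Stwo$ set is \emph{$\Stwo$-complete} if every $\Stwo$ set is its preimage under a Borel map.

\begin{theorem}[{\cite[Theorem 1.3]{TV}}]\label{t:main}\leavevmode
\begin{enumerate}
\item The closed sets $C\subseteq\Ram$ with $\chi_B(\G_S|_C)<\aleph_0$, or equivalently with $\chi_B(\G_S|_C)\le3$, form a $\Stwo$-complete set. This holds both in the Effros Borel space and in the codes given by a good universal closed set.
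\item There are no $\Sone$-parametrizable families $\mathcal A_0,\mathcal A_1,\dots$ such that, for all closed $C\subseteq\Ram$, the number $\chi_B(\G_S|_C)$ is infinite exactly when infinitely many $\mathcal A_n$ have a member $\le_B\G_S|_C$. In particular, infinite Borel chromatic number has no countable basis, and Question \ref{q:KM} has a negative answer.
\end{enumerate}
\end{theorem}

The proof in \cite{TV} rests on an abstract hardness criterion \cite[Theorem 1.6]{TV}. That criterion uses theorems of Kleene, Spector and Gandy on hyperarithmetic reals, and the existence of constructible elements in $\Pi^1_1$ sets. It produces Borel sets, which a coding argument then turns into closed ones, and a theorem of Sabok \cite{Sabok} transfers the result to the Effros Borel space. The later complexity results of \cite{Thornton,FSV,GH} build on \cite{TV}. In particular, the convenient criterion of Frisch, Shinko and Vidny\'anszky \cite{FSV} is deduced from the original one. He \cite[Proposition 2.1]{He} recently gave a short classical construction of a Borel family of $3$-colorable subgraphs of $\G_S$ with no uniform finite Borel coloring, but that argument does not yield hardness.

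The purpose of this note is to prove Theorem \ref{t:main} directly. In place of the abstract criterion we use the following elementary statement.

\begin{theorem}\label{t:general}
Let $A\subseteq\Baire$ be $\Stwo$, and let $E\subseteq\Cantor\times\N$ be an analytic set all of whose sections $E_d$ are nonempty. There is a closed set $F\subseteq\Baire\times\Cantor\times\Baire$ such that:
\begin{enumerate}
\item if $a\in A$, then some Borel map $g\colon\Cantor\to\Baire$ satisfies $g(d)\in F_{a,d}$ for all $d$;
\item if $a\notin A$, then $y(0)\in E_d$ for all $d$ and all $y\in F_{a,d}$.
\end{enumerate}
\end{theorem}

Here is how it is applied. Take one copy of $\G_S$ for each $d\in\Cantor$, and delete from the $d$th copy every vertex that strictly dominates an element of $F_{a,d}$. If $a\in A$, then $g$ provides a Borel $3$-coloring of what remains. For the converse, read $d$ as a code for an attempted coloring of all the copies. Let $E_d$ consist of the first elements of the vertices in the $d$th copy at which the attempt fails. If $a\notin A$, then by (2) a failure whose first element is least cannot have been deleted. So every attempt fails on what remains.

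Several ingredients come from earlier work. The theorem's authors \cite[Lemma 4.6]{TV} already work with a continuum of copies of $\G_S$ and delete the vertices that dominate an element of a closed set; they credit B.~Miller for the classical form of this device, and Hjorth and Solovay for related arguments. Their proof also contains a diagonalization, of a different kind. The coloring of non-dominating sets is due to Di Prisco and Todor\v{c}evi\'c \cite{DT}. Comparing trees by monotone maps is classical \cite[Section 2]{Kechris}. Our closed sets are spaces of paths through a relation on $\N$, as in \cite{Peq}, and the relation is a variant of Nash-Williams' shift relation on finite sets \cite{NW}. What appears to be new is Theorem \ref{t:general} and its combination with the least-failure argument. No result of \cite{TV} is used.

Section \ref{s:prel} lists the textbook facts that we need and proves a coloring criterion. Theorem \ref{t:general} is proved in Section \ref{s:general}, and Theorem \ref{t:main} in Section \ref{s:col}. Section \ref{s:last} contains a remark and a question.

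\section{Preliminaries and notation}\label{s:prel}

Sets of natural numbers are identified with their increasing enumerations, and $z|_l$ is the initial segment of $z$ of length $l$. For sequences $y,z$ of the same length, $y<z$ means that $y(i)<z(i)$ for every $i$. Subscripts denote sections, and $[T]$ is the set of infinite branches of a tree $T$. The graph induced by $\G$ on a set $B$ is $\G|_B$. (In \cite{TV} the points outside $B$ are kept as isolated vertices. For nonempty Borel $B$ the two versions are $\le_B$ each other.)

The Effros Borel structure on the closed subsets of $\Ram$ is generated by the sets $\{C:\text{some }z\in C\text{ extends }t\}$, for finite $t$. A \emph{good universal closed set} is a closed $U\subseteq\Baire\times\Ram$ such that, for every closed $C\subseteq\Baire\times\Ram$, some Borel map $\theta$ satisfies $C_a=U_{\theta(a)}$ for all $a$.

Besides the standard closure and hierarchy properties of the projective classes, we use three facts.

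\begin{fact}[Galvin, Prikry; see {\cite[19.11]{Kechris}}]\label{f:GP}
For every Borel $H\subseteq\Ram$ there is $z\in\Ram$ whose infinite subsets are either all in $H$ or all outside $H$.
\end{fact}

\begin{fact}[Borel codes; {\cite[35.5]{Kechris}}]\label{f:codes}
For every Polish space $X$ there are a coanalytic $D\subseteq\Cantor$, an analytic $P\subseteq\Cantor\times X$ and a coanalytic $Q\subseteq\Cantor\times X$ such that $P_d=Q_d$ for $d\in D$, and the sets $P_d$ with $d\in D$ are exactly the Borel subsets of $X$.
\end{fact}

\begin{fact}[{\cite[Section 25.A]{Kechris}}]\label{f:trees}
Let $M$ be an analytic subset of a finite product of copies of $\N$, $\Cantor$ and $\Baire$. There are nonempty trees $T_p$ on $\N$ such that $p\in M\iff[T_p]\ne\emptyset$, and $\{p:t\in T_p\}$ is clopen for every $t\in\Seq$.
\end{fact}

Let $f$ be a Borel map without fixed points on a Polish space $X$, and let $\G_f$ be the graph joining each $x$ to $f(x)$. The \emph{orbit} of $x$ is the sequence $x,f(x),f^2(x),\dots$. A set $H$ \emph{splits} $x$ if this orbit meets both $H$ and $X\setminus H$. For $B\subseteq X$, let $B^\infty$ be the set of points whose orbit stays in $B$. The next lemma is a form of \cite[Theorem 5.1]{KST} and \cite[Theorem 2.1]{Miller}.

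\begin{lemma}\label{l:split}
For a Borel set $B\subseteq X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\chi_B(\G_f|_B)\le3$;
\item[(b)] $\chi_B(\G_f|_B)<\aleph_0$;
\item[(c)] some Borel $H\subseteq X$ splits every point of $B$;
\item[(d)] some Borel $H\subseteq X$ splits every point of $B^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d) are trivial.

(b)$\Rightarrow$(c). Given a Borel coloring $c\colon B\to\{0,\dots,n\}$, put
\[H=(X\setminus B)\cup\{x\in B: f(x)\in B\text{ and }c(x)<c(f(x))\}.\]
Let $x\in B$. If its orbit leaves $B$, then the first point outside $B$ is in $H$ and the preceding point is not. Otherwise the color changes at every step of the orbit, and it can neither always increase nor always decrease. In both cases $H$ splits $x$.

(d)$\Rightarrow$(a). The set $I=H\setminus f^{-1}(H)$ contains no two adjacent points. The orbit of a point of $B^\infty$ visits $H$ and later leaves it, so it meets $I$. Hence for every $x\in B$ there is a least $m(x)$ with $f^{m(x)}(x)\in I\cup(X\setminus B)$. Give the points of $B\cap I$ color $2$, and give $x\in B\setminus I$ color $m(x)\bmod 2$. This is a proper coloring, since $m(x)=m(f(x))+1$ whenever $x\in B\setminus I$ and $f(x)\in B$.
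\end{proof}

We call $B$ \emph{colorable} if these conditions hold. By (d), $B$ is colorable if and only if $B^\infty$ is.

\section{A general result}\label{s:general}

The idea behind Theorem \ref{t:general} is to test whether a tree is ill-founded by mapping a second tree $W$ into it. An ill-founded tree always passes the test. If $W$ is ill-founded, no other tree does. If $W$ is well-founded, the test can be carried out in a Borel way.

\begin{proof}[Proof of Theorem \ref{t:general}]
By Fact \ref{f:trees}, there are nonempty trees $W_{a,x}$ and $V_{d,n}$ on $\N$, in which membership of each node is a clopen condition on the parameters, such that
\[a\in A\iff(\exists x\in\Baire)\ [W_{a,x}]=\emptyset,\qquad\quad n\in E_d\iff[V_{d,n}]\ne\emptyset.\]
By a homeomorphism, identify each $y\in\Baire$ with a triple $(n,x,\rho)$, where $n=y(0)$, $x\in\Baire$ and $\rho\colon\Seq\to\Seq$. Put $(a,d,y)$ in $F$ if $\rho(\emptyset)=\emptyset$ and
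\[w\cat i\in W_{a,x}\implies\rho(w\cat i)\text{ is an immediate successor of }\rho(w)\text{ in }V_{d,n}\]
for all $w\in\Seq$ and $i\in\N$. Each of these requirements is clopen, so $F$ is closed.

Suppose that $a\notin A$ and $(n,x,\rho)\in F_{a,d}$. Then $W_{a,x}$ has an infinite branch, and $\rho$ carries it to an infinite branch of $V_{d,n}$. So $n\in E_d$, which proves (2).

Suppose that $a\in A$, and fix $x$ such that $W=W_{a,x}$ is well-founded. By recursion on $W$, starting from the leaves, define for each $w\in W$ the set
\[L_w=\bigl\{(d,n,t):t\in V_{d,n}\text{ and }\forall i\,\bigl(w\cat i\in W\Rightarrow\exists j\ (d,n,t\cat j)\in L_{w\cat i}\bigr)\bigr\}.\]
By induction, $L_w$ is Borel and contains $(d,n,t)$ whenever $t$ lies on an infinite branch of $V_{d,n}$. As $E_d\ne\emptyset$, there is a least $n_d$ with $(d,n_d,\emptyset)\in L_\emptyset$. (It need not belong to $E_d$.)

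Now define $\rho_d(w)$ for $w\in W$, starting from the root, so that $(d,n_d,\rho_d(w))\in L_w$. Let $\rho_d(\emptyset)=\emptyset$, and let $\rho_d(w\cat i)=\rho_d(w)\cat j$ for the least $j$ with $(d,n_d,\rho_d(w)\cat j)\in L_{w\cat i}$. Outside $W$, let $\rho_d$ take the value $\emptyset$. The maps $d\mapsto n_d$ and $d\mapsto\rho_d(w)$ are Borel, so $g(d)=(n_d,x,\rho_d)$ proves (1).
\end{proof}

As a first illustration, which is not needed later, we obtain a form of the complexity theorem of Adams and Kechris for uniformizations; compare \cite[Corollary 3.2]{TV}.

\begin{corollary}[Adams, Kechris \cite{AK}]
For every $\Stwo$ set $A\subseteq\Baire$ there is a closed $F\subseteq\Baire\times\Cantor\times\Baire$ such that $a\in A$ if and only if $F_a$ contains the graph of a Borel map $\Cantor\to\Baire$.
\end{corollary}

\begin{proof}
Take disjoint coanalytic sets $K_0,K_1\subseteq\Cantor$ that no Borel set separates \cite[Section 35.A]{Kechris}. Apply Theorem \ref{t:general} with $E_d=\{i<2:d\notin K_i\}$. If $a\notin A$ and $F_a$ contained the graph of a Borel map $g$, then $\{d:g(d)(0)=1\}$ would contain $K_0$ and miss $K_1$.
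\end{proof}

\section{Consequences for graph colorings}\label{s:col}

The main work of this section is the following reduction.

\begin{theorem}\label{t:reduction}
For every $\Stwo$ set $A\subseteq\Baire$ there is a closed set $C\subseteq\Baire\times\Ram$ with nonempty sections such that $a\mapsto C_a$ is a Borel map into the Effros Borel space, and $C_a$ is colorable if and only if $a\in A$.
\end{theorem}

Let $X=\Cantor\times\Ram$, and define the shift on $X$ by $S(d,z)=(d,S(z))$. Given a closed set $F\subseteq\Baire\times\Cantor\times\Baire$, put
\[B_a=\{(d,z)\in X:\text{no }y\in F_{a,d}\text{ satisfies }y<z\}.\]
Let $T=\{(a|_l,d|_l,y|_l):(a,d,y)\in F,\ l\in\N\}$. Only finitely many sequences are $<z|_l$. So, by K\"onig's lemma, $(d,z)\in B_a$ if and only if for some $l\ge1$
\begin{equation}\label{e:finite}
\text{no }\sigma<z|_l\text{ satisfies }(a|_l,d|_l,\sigma)\in T.
\end{equation}
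In particular, $B_a$ is open. We first show that it suffices to work with these open sets.

\begin{lemma}\label{l:closed}
There is a closed set $C\subseteq\Baire\times\Ram$ with nonempty sections such that $a\mapsto C_a$ is a Borel map into the Effros Borel space, and $C_a$ is colorable if and only if $B_a$ is.
\end{lemma}

\begin{proof}
We replace an orbit by a sequence of finite witnesses to \eqref{e:finite}. For $x=(d,z)\in X$ and $l\ge1$, the \emph{$l$th window} of $x$ is the pair
\[(\delta,s)=\bigl(d|_{z(l-1)+1},\ \{z(0),\dots,z(l-1)\}\bigr).\]
It determines $l$, $d|_l$ and $z|_l$. Call it \emph{$a$-good} if \eqref{e:finite} holds. Thus $x\in B_a$ if and only if $x$ has an $a$-good window. Write $(\delta,s)\to(\delta',s')$ if
\[\delta'\text{ properly extends }\delta\quad\text{and}\quad s'\cap[0,|\delta|)=s\setminus\{\min s\}.\]
There are finitely many windows for each value of $|\delta|$, so we may identify the windows with the natural numbers in such a way that $v\to v'$ implies $v<v'$. Let $R_a$ be the tree of all finite paths $v_0\to\dots\to v_{k-1}$ of $a$-good windows, including the empty path. Then $[R_a]\subseteq\Ram$.

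Given $u=((\delta_k,s_k))_{k\in\N}\in[R_a]$, let $\pi(u)=(\bigcup_k\delta_k,\bigcup_ks_k)\in X$. For $k\ge1$ we have $s_k\cap[0,|\delta_0|)\subseteq s_0\setminus\{\min s_0\}$, with equality for $k=1$. Hence $(\delta_0,s_0)$ is a window of $\pi(u)$, and $\pi(S(u))=S(\pi(u))$. So $\pi$ is a Borel map from $[R_a]$ to $B_a$ that preserves edges.

Conversely, given $x=(d,z)\in B_a^\infty$, let $l(x)$ be least such that the $l(x)$th window of $x$ is $a$-good, and call that window $v(x)$. Since $z<S(z)$, condition \eqref{e:finite} for $S(z)$ implies it for $z$, with the same $l$. Therefore $l(x)\le l(S(x))$, which gives $v(x)\to v(S(x))$. So $x\mapsto(v(S^k(x)))_{k\in\N}$ is a Borel map from $B_a^\infty$ to $[R_a]$ that preserves edges. It follows that $[R_a]$ is colorable if and only if $B_a$ is.

Finally, we remove the dead ends of $R_a$. Let $R_a^+$ consist of the sequences $t\cat(\max t+1,\dots,\max t+j)$ with $t\in R_a$ and $j\ge0$, where $\max\emptyset=-1$. Put $C_a=[R_a^+]$. The tree $R_a^+$ is nonempty and pruned, and whether it contains a given node depends on finitely many coordinates of $a$. Hence $C$ is closed, has nonempty sections, and $a\mapsto C_a$ is Borel. Every element of $C_a\setminus[R_a]$ is a cofinite set. The cofinite sets have no other neighbors in $\G_S$, and are properly colored by the parity of the size of the complement. So $C_a$ is colorable if and only if $[R_a]$ is.
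\end{proof}

Next comes a version of the observation of Di Prisco and Todor\v{c}evi\'c \cite{DT}.

\begin{lemma}\label{l:color}
If some Borel map $g$ satisfies $g(d)\in F_{a,d}$ for all $d$, then $B_a$ is colorable.
\end{lemma}

\begin{proof}
Let $h_d(m)=\min\{i:m\le g(d)(i)+i\}$. This function of $m$ is nondecreasing and unbounded, so every orbit meets the complement of the Borel set
\[H=\{(d,z):h_d(z(0))=h_d(z(1))\}.\]
If the orbit of $(d,z)$ misses $H$, then for all $k$ we have $h_d(z(k+1))>k$, and hence $g(d)(k)<z(k+1)$. This says that $g(d)<S(z)$, so $S(d,z)\notin B_a$. Thus $H$ splits every point of $B_a^\infty$, and Lemma \ref{l:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reduction}]
Take $D,P,Q$ for the space $X$ from Fact \ref{f:codes}. Put $n\in E_d$ if either $d\notin D$, or there is $z\in\Ram$ with $z(0)=n$ such that
\[\forall k\ (d,S^k(z))\in P_d\qquad\text{or}\qquad\forall k\ (d,S^k(z))\notin Q_d.\]
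The set $E$ is analytic. For $d\in D$ we have
\[E_d=\{z(0):P_d\text{ does not split }(d,z)\},\]
which is nonempty by Fact \ref{f:GP} applied to $\{z:(d,z)\in P_d\}$. For $d\notin D$ we have $E_d=\N$. So Theorem \ref{t:general} applies to $A$ and $E$, and gives a closed set $F$. By Lemma \ref{l:closed}, it is enough to show that $B_a$ is colorable exactly when $a\in A$.

If $a\in A$, this is Lemma \ref{l:color}. Let $a\notin A$, and suppose that $B_a$ is colorable. By Lemma \ref{l:split}, there is $d\in D$ such that $P_d$ splits every point of $B_a$. Choose $z$ such that $P_d$ does not split $(d,z)$ and $z(0)=\min E_d$. Then $(d,z)\notin B_a$, so some $y\in F_{a,d}$ satisfies $y<z$. But now $y(0)<\min E_d$, whereas $y(0)\in E_d$ by Theorem \ref{t:general}(2). This is a contradiction.
\end{proof}

Only routine complexity computations remain.

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) The two bounds on the chromatic number are equivalent by Lemma \ref{l:split}. By the same lemma, with $D,P,Q$ now taken for $\Ram$, a closed set $C$ is colorable if and only if
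\[(\exists d\in D)\,(\forall z\in C)\,(\exists j,k)\ \bigl(S^j(z)\in Q_d\text{ and }S^k(z)\notin P_d\bigr).\]
In both codings the relation $z\in C$ is Borel, so this condition is $\Stwo$. Every Polish space Borel embeds into $\Baire$, so for hardness it suffices to reduce $\Stwo$ subsets of $\Baire$. Theorem \ref{t:reduction} does this for both codings.

(2) Apply Theorem \ref{t:reduction} to a set $A\in\Stwo\setminus\Ptwo$. We claim that, for every $\Sone$-parametrizable family $\mathcal A$, the set
\[M(\mathcal A)=\{a:\text{some member of }\mathcal A\text{ is}\le_B\G_S|_{C_a}\}\]
is $\Stwo$. Let $\Gamma\subseteq Z\times Y^2$ parametrize $\mathcal A$, and let $J\subseteq Z$ be the analytic set of parameters of its members. Take $D,P,Q$ for $Y\times\N$. The Borel maps from $Y$ to the space of subsets of $\N$ are exactly the maps $\varphi_d(y)=\{n:(y,n)\in P_d\}$ with $d\in D$. For such $d$, the relation $\varphi_d(y)=u$ is expressed by the analytic formula
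\[\forall n\ \bigl((n\in u\text{ and }(y,n)\in P_d)\text{ or }(n\notin u\text{ and }(y,n)\notin Q_d)\bigr).\]
Now $a\in M(\mathcal A)$ if and only if there are $p\in J$ and $d\in D$ such that, for all $y,y',u,u'$ with $\varphi_d(y)=u$ and $\varphi_d(y')=u'$,
\[u\in C_a\quad\text{and}\quad\bigl((y,y')\in\Gamma_p\Rightarrow u,u'\text{ are adjacent in }\G_S\bigr).\]
The universally quantified part is coanalytic in $(a,p,d)$, which proves the claim.

If families $\mathcal A_n$ as in (2) existed, then $\Baire\setminus A=\bigcap_m\bigcup_{n\ge m}M(\mathcal A_n)$ would be $\Stwo$, contrary to the choice of $A$. A family with one member is $\Sone$-parametrizable. So we reach the same contradiction from a countable basis $(\G_n)_n$, which gives $\Baire\setminus A=\bigcup_nM(\{\G_n\})$, and from a sequence as in Question \ref{q:KM}, which gives $\Baire\setminus A=\bigcap_nM(\{\G_n\})$.
\end{proof}

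\section{A remark and an open problem}\label{s:last}

The sets $[R_a]$ are defined by a condition on consecutive terms only, and this condition depends continuously on $a$. The proof therefore also shows that the relations $R\subseteq\N^2$ for which
\[\{u\in\Ram:(u(k),u(k+1))\in R\text{ for all }k\}\]
is colorable form a $\Stwo$-complete subset of $2^{\N\times\N}$. These are the closed sets studied in \cite{Peq}.

We have not reproved the two auxiliary theorems of \cite{TV}, namely the passage from arbitrary Borel sets to closed sets \cite[Theorem 1.4]{TV} and the abstract criterion \cite[Theorem 1.6]{TV}. The argument above bypasses both. Our diagonalization uses the first element of a vertex, which has no evident counterpart in the abstract setting.

\begin{question}
Can \cite[Theorem 1.6]{TV}, in its full generality, be derived from a variant of Theorem \ref{t:general}?
\end{question}

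\end{document}
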